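\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{Theorem}[definition]{Theorem}
\newtheorem{Proposition}[definition]{Proposition}
\newtheorem{Lemma}[definition]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\sse}{\subseteq}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator*{\essliminf}{ess\,lim\,inf}

\title{A short proof of the Hawking--Penrose singularity theorem\\
for $C^{1,1}$-Lorentzian metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

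\begin{abstract}
We give a short proof of the theorem of Graf, Grant, Kunzinger and Steinbauer
that extends the Hawking--Penrose singularity theorem, and its
Galloway--Senovilla version, to $C^{1,1}$-metrics. Causal geodesics are shown
not to maximise by averaging the energy over an explicit finite-dimensional
family of curves. This replaces Riccati comparison and the approximation of
geodesics. The causal part of the theorem is proved with limit curves, without
Cauchy developments or horizons. The proof needs only chronology, where the
original statement assumes causality.
\end{abstract}

\section{Introduction}\label{sec:intro}

A singularity theorem for $C^2$-metrics leaves open the possibility that
spacetime is complete and its curvature merely jumps, as it does at the surface
of a star. To exclude this one needs the theorem for $C^{1,1}$-metrics, those
with locally Lipschitz first derivatives. This was achieved for the theorems of
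Hawking and of Penrose in~\cite{hawkingc11,penrosec11}. Graf, Grant, Kunzinger
and Steinbauer~\cite{GGKS} then did the same for the following result, and for
its extension to trapped submanifolds of higher codimension~\cite{GS}.

\begin{Theorem}[Hawking and Penrose~\cite{HP}]
Suppose that a chronological $C^2$-spacetime satisfies the strong energy and
genericity conditions and contains a compact achronal set without edge, a closed
trapped surface, or a point whose light cone reconverges. Then some causal
geodesic is incomplete.
\end{Theorem}

The obstacle is that the curvature of a $C^{1,1}$-metric exists only almost
everywhere, so a given geodesic need not have a Jacobi equation. The proof
in~\cite{GGKS} passes to smooth metrics with narrower light cones~\cite{CG},
bounds their tidal force matrices, and finds conjugate points by a matrix Riccati
analysis. It returns to the given metric by three separate approximations of
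maximising geodesics, for the timelike, null and submanifold cases. Its causal
part carries over the classical theory of Cauchy horizons. The later
$C^1$-theorem of Kunzinger, Ohanyan, Schinnerl and Steinbauer~\cite{KOSS} refines
this scheme and also assumes causality; see~\cite{Ste} for a survey. For the
causal parts of singularity theorems in the setting of cone structures,
see~\cite{MinCone}.

The proof given here rests on two observations.

First, \emph{the curves can be kept fixed while the metric is smoothed}. Given
fields $V_i$ along a causal geodesic $\gamma$, consider the coordinate curves
$\gamma+\sum y_iV_i$. If the index forms of the $V_i$ have negative sum, then the
energy of these curves for a mollified metric is strictly superharmonic in $y$,
on a ball that does not depend on the mollification. The mean value inequality
survives the limit, and yields a curve longer than $\gamma$. One statement,
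Proposition~\ref{prop:var}, covers all three cases above and requires no
causality assumption.

Second, \emph{a compact set in a chronological spacetime is never contained in
its own chronological future}. Applied to the points reached from a compact set
after a given Riemannian arclength, this gives in a few lines the curve that is
classically found by studying a Cauchy horizon (Lemma~\ref{lem:curve}).

Apart from textbook material, we quote only the four basic facts on causal curves
in Appendix~\ref{app}. No result of~\cite{GGKS} or~\cite{KOSS} is used. We also
obtain the theorem for chronological spacetimes, as anticipated at the end
of~\cite[Sec.~5]{GGKS}. The method relies on bounded curvature, and we make no
claim about $C^1$-metrics.

We have not found the averaging argument or the proof of Lemma~\ref{lem:curve} in
the literature. The other ingredients have known sources. The use of the index
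form in place of the Raychaudhuri equation is classical, see~\cite{CE,FK}, and
the test fields in Section~\ref{sec:trapped} are those of~\cite{GS}. The last
step of Proposition~\ref{prop:var} adapts the usual way of making a variation of
a null geodesic timelike~\cite[Ch.~10]{ON83}. Lemma~\ref{lem:reg}(ii) is a form
of the mollification estimates in~\cite{hawkingc11,GGKS}. The plan of
Theorem~\ref{thm:causal}, which is to construct one curve to the future, one to
the past, and a line from maximisers between them, is that of Hawking and
Penrose~\cite{HP}. For the language of rays and lines see~\cite{EG,MinLR}.

\medskip

We follow the conventions of~\cite{GGKS}. A spacetime $(M,g)$ is a smooth
connected manifold of dimension $n\ge3$ with a time-oriented $C^{1,1}$-metric
$g=\la\cdot,\cdot\ra$ of signature $(-,+,\dots,+)$. We set
$R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and
$\Ric(X,Y)=\mathrm{tr}\,(Z\mapsto R(Z,X)Y)$; both tensors are in
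$L^\infty_{\mathrm{loc}}$. A spacelike $C^2$-submanifold $S$ of dimension $k$ has
second fundamental form $\II(V,W)=\mathrm{nor}\,\nabla_VW$, mean curvature vector
$H=\frac1k\mathrm{tr}\,\II$ and convergence $\mathbf k_S(v)=\la H,v\ra$.

Causal curves are locally Lipschitz and always parametrised towards the future.
We write $L$ for Lorentzian length and $\tau$ for time separation, and fix a
complete smooth Riemannian metric $h$. A \emph{line} is an inextendible causal
curve that maximises $L$ between any two of its points. A \emph{ray} of a set $K$
is a future inextendible causal curve that starts in $K$ and never meets
$I^+(K)$.

Section~\ref{sec:main} states the theorem. Sections~\ref{sec:reg}
and~\ref{sec:var} establish the second variation criterion. For complete
spacetimes, this excludes lines in Section~\ref{sec:max} and rays in
Section~\ref{sec:trapped}. Section~\ref{sec:proof} shows that a line or a ray
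must exist.

\section{The main result}\label{sec:main}

The hypotheses are taken from~\cite[Sec.~2]{GGKS}. The \emph{strong energy
condition} requires $\Ric(X,X)\ge0$ almost everywhere, for each Lipschitz causal
local vector field $X$.

\begin{definition}\label{def:gen}
A causal geodesic $\gamma$ satisfies the \emph{genericity condition} at $t_0$ if
there are $c>0$ and continuous vector fields $X,V$ near $\gamma(t_0)$, with
$X=\dot\gamma(t_0)$ and $V\perp\dot\gamma(t_0)$ at that point, such that
$\la R(V,X)X,V\ra>c$ almost everywhere near $\gamma(t_0)$.
\end{definition}

\begin{definition}\label{def:sub}
A non-empty compact $C^0$-submanifold $S$ without boundary is \emph{future
trapped} if through each $p\in S$ there passes a spacelike $C^2$-submanifold
$\tilde S\sse J^+(S)$, of the same dimension as $S$, whose mean curvature vector
at $p$ is past-pointing timelike. We call $\tilde S$ a \emph{support submanifold}
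at $p$.
\end{definition}

\begin{definition}\label{def:pt}
A point $p$ is \emph{future trapped} if each future directed null geodesic
$\gamma$ from $p$ meets, at some parameter $t$, a spacelike $C^2$-submanifold
$\tilde S\sse J^+(p)$ of codimension $2$ with
$\mathbf k_{\tilde S}(\dot\gamma(t))>0$.
\end{definition}

The first two definitions ask slightly less than those of~\cite{GGKS}. There the
conditions on $X$ and $V$ are imposed along $\gamma$, and $S$ must also be
locally achronal. Their support submanifolds lie in $J^+(S)$ after shrinking.
Hence the following statement contains Theorems~2.5 and~2.6 of~\cite{GGKS}.

\begin{Theorem}\label{thm:main}
A $C^{1,1}$-spacetime is causally geodesically incomplete if it
\begin{itemize}
\item[(A.1)] is chronological;
\item[(A.2)] satisfies the strong energy condition;
\item[(A.3)] satisfies the genericity condition at some point of each
inextendible causal geodesic;
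\item[(A.4)] contains one of the following:
\begin{itemize}
\item[(i)] a non-empty compact achronal set without edge;
\item[(ii)] a future trapped $C^0$-submanifold of codimension $2$;
\item[(iii)] a future trapped point;
\item[(iv)] a future trapped $C^0$-submanifold of codimension $2<m<n$ whose
support submanifolds have the following property. Let $\gamma$ be a future
directed null geodesic leaving $\tilde S$ orthogonally at the point of support,
and let $E_1,\dots,E_{n-m}$ be the parallel translates of an orthonormal basis of
$T_{\gamma(0)}\tilde S$. Then for some
$b>1/\mathbf k_{\tilde S}(\dot\gamma(0))$ the fields $E_i$ and $\dot\gamma$ have
continuous extensions $\bar E_i$ and $\bar N$ to a neighbourhood of
$\gamma([0,b])$ on which, almost everywhere,
\begin{equation}\label{eq:GS}
\sum_{i=1}^{n-m}\la R(\bar E_i,\bar N)\bar N,\bar E_i\ra\ge0.
\end{equation}
\end{itemize}
\end{itemize}
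\end{Theorem}

\section{Regularisation results}\label{sec:reg}

We first turn the curvature hypotheses into pointwise statements. For
$v_1,\dots,v_k,w\in T_pM$, choose continuous local extensions $V_i,W$ and set
\[
\cR(v_1,\dots,v_k;w):=\essliminf_{x\to p}\ \sum_{i=1}^k\la R(V_i,W)W,V_i\ra(x).
\]
In a chart let $g_\eps=g*\rho_\eps$, where $\rho_\eps\ge0$ is a standard
mollifier. Then $g_\eps\to g$ in $C^1_{\mathrm{loc}}$. Quantities belonging to
$g_\eps$ carry the index $\eps$.

\begin{Lemma}\label{lem:reg}
\begin{itemize}
\item[(i)] $\cR$ does not depend on the extensions. It is locally bounded and
lower semicontinuous.
\item[(ii)] $R_\eps$ is locally bounded, uniformly in $\eps$. If $\eps\to0$ and
$(v'_1,\dots,v_k',w')\to(v_1,\dots,v_k,w)$, with varying base point, then
\[
\liminf\sum_i\la R_\eps(v_i',w')w',v_i'\ra_\eps\ge\cR(v_1,\dots,v_k;w).
\]
\end{itemize}
\end{Lemma}

\begin{proof}
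Since $R\in L^\infty_{\mathrm{loc}}$, changing the vectors by $\delta$ changes
the sum in the definition by $O(\delta)$. So $\cR$ is well defined and locally
bounded, and can be computed with constant extensions in a chart. For the same
reason, if $c<\cR(v_1,\dots,v_k;w)$, then
\begin{equation}\label{eq:const}
\sum_i\la R(v_i',w')w',v_i'\ra\ge c
\end{equation}
almost everywhere on a fixed neighbourhood of $p$, for all constant vectors
$v_i',w'$ close to $v_i,w$. This proves (i).

With all indices lowered, $R_{abcd}=\ell(\partial^2g)+Q(g,\partial g)$, where
$\ell$ is linear with constant coefficients and $Q$ is continuous. Hence
\[
(R_\eps)_{abcd}-R_{abcd}*\rho_\eps
=Q(g_\eps,\partial g_\eps)-Q(g,\partial g)*\rho_\eps\to0
\]
locally uniformly. This gives the uniform bound, and the inequality follows by
convolving~\eqref{eq:const} with $\rho_\eps$.
\end{proof}

The coordinate formula also shows that $R$ has its usual symmetries almost
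everywhere. A \emph{transverse basis} for a causal vector $w$ is an orthonormal
family of spacelike vectors $e_1,\dots,e_d$ orthogonal to $w$, where $d=n-1$ if
$w$ is timelike and $d=n-2$ if $w$ is null.

\begin{Lemma}\label{lem:hyp}
\begin{itemize}
\item[(i)] The strong energy condition implies $\cR(e_1,\dots,e_d;w)\ge0$ for
every causal $w$ and every transverse basis.
\item[(ii)] If $\gamma$ satisfies the genericity condition at $t_0$, then
$\dot\gamma(t_0)$ has a transverse basis with $\cR(e_1;\dot\gamma(t_0))>0$.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) Complete the $e_i$ to an orthonormal basis in which $w$ is a multiple of
$e_n$ or of $e_{n-1}+e_n$. Extend it by the Gram--Schmidt process to a local
orthonormal $C^{1,1}$-frame $(E_i)$, and extend $w$ to a field $W$ with constant
coefficients in this frame. Then $W$ is Lipschitz and causal. By the symmetries
of $R$, almost everywhere
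$\sum_{i\le d}\la R(E_i,W)W,E_i\ra=\Ric(W,W)\ge0$.

(ii) The vector $v=V(\gamma(t_0))$ satisfies $\cR(v;\dot\gamma(t_0))\ge c>0$. It
is not a multiple of $\dot\gamma(t_0)$, since otherwise we could extend it by a
multiple of $X$ and obtain the value $0$. Being orthogonal to $\dot\gamma(t_0)$,
it is therefore spacelike. Normalise it and complete it to a transverse basis.
\end{proof}

The next lemma lets us work in one chart, even along a geodesic that intersects
itself.

\begin{Lemma}\label{lem:chart}
Every non-constant geodesic $\gamma\colon[0,b]\to M$ lifts through a smooth local
diffeomorphism from an open subset of $\R^n$ to $M$.
\end{Lemma}

\begin{proof}
Extend $\gamma$ slightly and complete $\dot\gamma$ to a $C^1$-frame
$\dot\gamma,F_2,\dots,F_n$ along it. The map
$\Psi(t,x)=\exp^h_{\gamma(t)}\big(\sum x_iF_i(t)\big)$ is a local
$C^1$-diffeomorphism on a neighbourhood $\Omega\sse\R^n$ of $[0,b]\times\{0\}$,
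and $\gamma$ lifts through it. Give $\Omega$ the smooth structure that makes
$\Psi$ a smooth local diffeomorphism. The resulting manifold is
$C^1$-diffeomorphic to the standard $\Omega$, hence smoothly diffeomorphic to
it~\cite[Ch.~2, \S2]{Hirsch}.
\end{proof}

\section{Second variation for $C^{1,1}$-metrics}\label{sec:var}

Let $\gamma\colon[0,b]\to M$ be a causal geodesic. Let $S$ be a spacelike
$C^2$-submanifold through $\gamma(0)$, or the point $\gamma(0)$, in which case
$T_{\gamma(0)}S=0$ and $\II=0$. A \emph{test field} is a field $V=fE$ along
$\gamma$, with $f$ smooth and $E$ a parallel unit spacelike field orthogonal to
$\dot\gamma$, such that $V(0)\in T_{\gamma(0)}S$ and $V(b)=0$. For test fields
$V_i=f_iE_i$, $1\le i\le k$, put
\[
\mathcal I:=\int_0^b\Big(\sum_i\dot f_i^2-\cR(V_1,\dots,V_k;\dot\gamma)\Big)dt
-\sum_i\la\II(V_i(0),V_i(0)),\dot\gamma(0)\ra .
\]
For a smooth metric this is the sum of the index forms of the $V_i$.

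\begin{Proposition}\label{prop:var}
Suppose that either
\begin{itemize}
\item[(a)] $\dot\gamma(0)$ is not normal to $S$, or
\item[(b)] $\dot\gamma(0)$ is normal to $S$ and $\mathcal I<0$ for some test
fields.
\end{itemize}
Then there is a timelike curve from $S$ to $\gamma(b)$ that is longer than
$\gamma$.
\end{Proposition}

\begin{proof}
Use Lemma~\ref{lem:chart} to pull back $g$ and a small piece of $S$ around
$\gamma(0)$. We may then assume that $M$ is open in $\R^n$. The Christoffel
symbols $\Gamma$ are locally Lipschitz, so $\gamma$ is $C^{2,1}$ and parallel
fields along it are $C^{1,1}$. For $u\colon[0,b]\to\R^n$ of small $C^1$-norm
$\|u\|$, define a function of $t$ by
\[
e[u]:=g_{\gamma+u}(\dot\gamma+\dot u,\dot\gamma+\dot u)
-g_\gamma(\dot\gamma,\dot\gamma).
\]
It suffices to find arbitrarily small $u$ with $\gamma(0)+u(0)\in S$, $u(b)=0$
and $e[u]<0$ on $[0,b]$. Indeed, $\gamma+u$ is then timelike, future directed and
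longer than $\gamma$.

The function $(x,\xi)\mapsto g_x(\xi,\xi)$ is $C^{1,1}$. Its differential at
$(\gamma,\dot\gamma)$ maps $(v,\dot v)$ to
$2\la\dot\gamma,\nabla_{\dot\gamma}v\ra=2\frac d{dt}\la\dot\gamma,v\ra$.
Therefore, uniformly in $t$,
\begin{equation}\label{eq:first}
e[u+v]=e[u]+2\tfrac d{dt}\la\dot\gamma,v\ra+O\big((\|u\|+\|v\|)\|v\|\big).
\end{equation}

In case (a), take a $C^2$-curve $\sigma$ in $S$ with $\sigma(0)=\gamma(0)$ and
$a:=\la\sigma'(0),\dot\gamma(0)\ra>0$. Let $W$ be the parallel translate of
$\sigma'(0)$ along $\gamma$, and put
$u=(1-t/b)\big(sW+\sigma(s)-\sigma(0)-s\sigma'(0)\big)$. By~\eqref{eq:first},
$e[u]=-2as/b+O(s^2)$, which is negative for small $s>0$.

In case (b), take a $C^2$-map $\sigma$ from a neighbourhood of $0\in\R^k$ to $S$
with $\sigma(0)=\gamma(0)$ and $\partial_i\sigma(0)=V_i(0)$. Put
\[
u_y(t):=\sum_iy_iV_i(t)+\Big(1-\frac tb\Big)
\Big(\sigma(y)-\sigma(0)-\sum_iy_iV_i(0)\Big),\qquad c_y:=\gamma+u_y .
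\]
The curve $c_y$ runs from $\sigma(y)\in S$ to $\gamma(b)$. Let
$\cE(y)=\frac12\int_0^b\la\dot c_y,\dot c_y\ra\,dt$ be its energy, and define
$\cE_\eps(y)$ in the same way with $g_\eps$.

\smallskip
\emph{Step 1: the Laplacian of $\cE_\eps$.} Let $D$ be the covariant derivative
of $g_\eps$ along $c(t,y)=c_y(t)$, and set $Y_i=\partial_{y_i}c$ and
$A_i=D_{y_i}Y_i$. The derivatives $\partial_y^\alpha c$ and
$\partial_t\partial_y^\alpha c$ are continuous for $|\alpha|\le2$, so $\cE_\eps$
is $C^2$ and the usual computation gives
\[
\tfrac12\partial_{y_i}^2\la\dot c,\dot c\ra_\eps
=\la D_tY_i,D_tY_i\ra_\eps-\la R_\eps(Y_i,\dot c)\dot c,Y_i\ra_\eps
+\la D_tA_i,\dot c\ra_\eps .
\]
As $\dot c$ is Lipschitz in $t$ and $A_i=0$ at $t=b$, integration by parts yields
\[
\Delta\cE_\eps=\sum_i\int_0^b\Big(\la D_tY_i,D_tY_i\ra_\eps
-\la R_\eps(Y_i,\dot c)\dot c,Y_i\ra_\eps-\la A_i,D_t\dot c\ra_\eps\Big)dt
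-\sum_i\la A_i,\dot c\ra_\eps\Big|_{t=0}.
\]
Let $(\eps,y)\to(0,0)$. Since $\Gamma_\eps\to\Gamma$ locally uniformly, the $A_i$
stay bounded and, in $L^\infty([0,b])$,
\[
\dot c\to\dot\gamma,\qquad Y_i\to V_i,\qquad D_tY_i\to\dot f_iE_i,\qquad
D_t\dot c\to\ddot\gamma+\Gamma(\dot\gamma,\dot\gamma)=0.
\]
At $t=0$ the vector $A_i$ tends to $\partial_i^2\sigma(0)+\Gamma(V_i(0),V_i(0))$,
whose normal part is $\II(V_i(0),V_i(0))$. To the curvature term we apply
Lemma~\ref{lem:reg}(ii) and Fatou's lemma. Altogether,
\[
\limsup_{(\eps,y)\to(0,0)}\Delta\cE_\eps(y)\le\mathcal I<0 .
\]

\emph{Step 2: averaging.} By Step~1 there are $\kappa,r_0>0$ such that
$\cE_\eps(y)+\kappa|y|^2$ is superharmonic on $|y|<r_0$ for all small $\eps$. For
$0<r<r_0$, its mean over the sphere $|y|=r$ is thus at most $\cE_\eps(0)$. Since
$\cE_\eps\to\cE$ uniformly, for each such $r$ there is a $y$ with
\begin{equation}\label{eq:gain}
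|y|=r,\qquad\cE(y)\le\cE(0)-\kappa r^2 .
\end{equation}

\emph{Step 3: spreading the gain along the curve.} We have $\|u_y\|=O(r)$ and
$\|u_y-\sum y_iV_i\|=O(r^2)$. Since $V_i\perp\dot\gamma$,
equation~\eqref{eq:first} gives $e[u_y]=O(r^2)$. By~\eqref{eq:gain}, the mean
value $\bar e$ of $e[u_y]$ over $[0,b]$ is at most $-2\kappa r^2/b$. Fix a
parallel field $N$ with $\la\dot\gamma,N\ra=1$ and set
\[
v(t):=\frac12\Big(\int_0^t\big(\bar e-e[u_y](s)\big)\,ds\Big)N(t).
\]
Then $v(0)=v(b)=0$ and $\|v\|=O(r^2)$. Now~\eqref{eq:first} gives
$e[u_y+v]=\bar e+O(r^3)$, which is negative on $[0,b]$ for small $r$.
\end{proof}

\section{Maximising geodesics}\label{sec:max}

\begin{Theorem}\label{thm:noline}
Assume the strong energy condition. A complete causal geodesic
$\gamma\colon\R\to M$ that satisfies the genericity condition at some point is
not a line.
\end{Theorem}

\begin{proof}
Let the genericity condition hold at $t_0=0$, and let $E_1,\dots,E_d$ be the
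parallel translates of the basis in Lemma~\ref{lem:hyp}(ii). By lower
semicontinuity there are $c,r>0$ with $\cR(E_1;\dot\gamma)\ge c$ on $[-r,r]$.
Choose smooth functions $\psi$ and $\chi$, where $0\le\psi\not\equiv0$ is
supported in $(-r,r)$, and $\chi$ is supported in $(-1,1)$ and equals $1$ on
$[-\frac12,\frac12]$. For $T>2r$ and $\eta>0$ put $f(t)=\chi(t/T)$ and
\[
V_1=(f+\eta\psi)E_1,\qquad V_i=fE_i\quad(2\le i\le d).
\]
These are test fields on $[-T,T]$ for $S=\{\gamma(-T)\}$, and $f=1$ on the
support of $\psi$. Superadditivity of the lower limit and Lemma~\ref{lem:hyp}(i)
give
\[
\cR(V_1,\dots,V_d;\dot\gamma)\ge f^2\,\cR(E_1,\dots,E_d;\dot\gamma)
+(2\eta\psi+\eta^2\psi^2)\,\cR(E_1;\dot\gamma)\ge2c\eta\psi .
\]
Since $\dot f\dot\psi=0$, it follows that
\[
\mathcal I\le\frac dT\int\dot\chi^2+\eta^2\int\dot\psi^2-2c\eta\int\psi .
\]
This is negative if we take first $\eta$ small and then $T$ large. By
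Proposition~\ref{prop:var}, $\gamma|_{[-T,T]}$ is not maximising.
\end{proof}

\section{Initial conditions}\label{sec:trapped}

\subsection{Achronal sets without edge}

\begin{Proposition}\label{prop:edge}
Every ray of a compact achronal set $A$ without edge is contained in $A$.
\end{Proposition}

\begin{proof}
Let $c$ be a ray. Since $A$ is closed, it suffices to show that $x=c(t_0)\in A$
implies $c(t)\in A$ for $t$ slightly larger than $t_0$. As $x$ is not an edge
point, it has a neighbourhood $O$ in which every timelike curve from $I^-(x,O)$
to $I^+(x,O)$ meets $A$. Each point near $x$ lies on such a curve, and so belongs
to $I^-(A)\cup A\cup I^+(A)$. Now $c(t)\notin I^+(A)$ because $c$ is a ray, and
$c(t)\notin I^-(A)$ because $x\le c(t)$ and $A$ is achronal.
\end{proof}

\subsection{Trapped submanifolds and trapped points}

\begin{Proposition}\label{prop:noray}
Assume the strong energy condition and null geodesic completeness. If $K$ is a
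submanifold or a point as in (A.4)(ii), (iii) or (iv), then $K$ has no ray.
\end{Proposition}

\begin{proof}
No two points of a ray are chronologically related. By~(F2) and completeness, a
ray is therefore a null geodesic $\gamma\colon[0,\infty)\to M$. In each of the
three cases there is a spacelike $C^2$-submanifold $\tilde S\sse J^+(K)$ through
some $\gamma(t_0)$ with $\mathbf k:=\mathbf k_{\tilde S}(\dot\gamma(t_0))>0$.
Shift the parameter so that $t_0=0$. Since $I^+(\tilde S)\sse I^+(K)$, we reach a
contradiction once we show that $\gamma$ enters $I^+(\tilde S)$.

If $\dot\gamma(0)$ is not normal to $\tilde S$, this follows from
Proposition~\ref{prop:var}(a). Otherwise let $E_1,\dots,E_k$ be the parallel
translates of an orthonormal basis of $T_{\gamma(0)}\tilde S$. For some
$b>1/\mathbf k$ we have $\cR(E_1,\dots,E_k;\dot\gamma)\ge0$ on $[0,b]$. In cases
(ii) and (iii) this holds for every $b$ by Lemma~\ref{lem:hyp}(i), as $k=n-2$. In
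case (iv) it follows from~\eqref{eq:GS}. The test fields $V_i=(1-t/b)E_i$ then
give
\[
\mathcal I\le k\Big(\frac1b-\mathbf k\Big)<0,
\]
and $\gamma(b)\in I^+(\tilde S)$ by Proposition~\ref{prop:var}(b).
\end{proof}

\section{Proof of the main result}\label{sec:proof}

What remains is pure causality theory. We use (F1) without comment. By~(F2), an
inextendible causal curve that is not a line contains two points $y\ll y'$. The
first lemma is the standard argument against imprisonment,
cf.~\cite[Sec.~6.4]{HE}.

\begin{Lemma}\label{lem:proper}
In a chronological spacetime without lines, every future inextendible causal
curve eventually stays outside any given compact set.
\end{Lemma}

\begin{proof}
Parametrise the curve $c$ by $h$-arclength, and suppose that $c(t_k)$ is bounded
for some sequence $t_k\to\infty$. By~(F3), a subsequence of the curves
$c(t_k+\cdot)$ converges to an inextendible causal curve $\sigma$. It is not a
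line, so $\sigma(s)\ll\sigma(s')$ for some $s,s'$. Hence
$c(t_k+s)\ll c(t_l+s')$ for all large $k$ and $l$. Taking $k$ so large that
$t_k+s\ge t_l+s'$, we obtain a closed timelike curve.
\end{proof}

\begin{Lemma}\label{lem:curve}
Let $M$ be chronological and let $K\sse M$ be compact and non-empty. There is a
future inextendible causal curve $\gamma$ starting in $K$ such that, for each
$q\in I^-(\gamma)$, the causal curves from $K$ to $q$ have bounded $h$-length.
\end{Lemma}

\begin{proof}
Consider the causal curves $[0,\infty)\to M$ of unit $h$-speed that start in $K$,
and let $\mathcal C$ be the closure of this set under locally uniform
convergence. By~(F3), $\mathcal C$ is compact and consists of future inextendible
causal curves. For $j\in\mathbb N$ the set $Z_j=\{c(j):c\in\mathcal C\}$ is
compact and non-empty.

We have $Z_j\not\sse I^+(Z_j)$. Otherwise finitely many sets $I^+(z_i)$ with
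$z_i\in Z_j$ would cover $Z_j$, each $z_i$ would have a chronological predecessor
among these points, and there would be a closed timelike curve. So we can choose
$c_j\in\mathcal C$ with $c_j(j)\notin I^+(Z_j)$. Let $\gamma\in\mathcal C$ be the
limit of a subsequence of the $c_j$.

If $q\ll\gamma(t)$, then $q\ll c_j(t)\le c_j(j)$ for some $j\ge t$. A causal
curve from $K$ to $q$ of $h$-length at least $j$ extends to an element of
$\mathcal C$, and so passes through $Z_j$. This would give $c_j(j)\in I^+(Z_j)$.
Hence all causal curves from $K$ to $q$ have $h$-length less than $j$.
\end{proof}

\begin{Theorem}\label{thm:causal}
In a chronological $C^{1,1}$-spacetime without lines, every non-empty compact set
has a ray.
\end{Theorem}

\begin{proof}
Suppose that $K$ is compact, non-empty and has no ray. Take $\gamma$ from
Lemma~\ref{lem:curve}, parametrised by $h$-arclength, and put $U=I^+(K)$ and
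$P=I^-(\gamma)$. Since $\gamma$ is not a ray, it eventually lies in $U$. In
particular $U\cap P\neq\emptyset$.

\smallskip
\emph{Step 1: the set $\overline U\cap P$.} We claim that
\begin{equation}\label{eq:UP}
\overline U\cap P\sse J^+(K).
\end{equation}
Given $x\in\overline U\cap P$, choose $q\in P$ with $x\ll q$ and points
$x_k\in U\cap I^-(q)$ tending to $x$. Causal curves from $K$ to $x_k$ can be
continued to $q$, so their $h$-lengths are bounded. A limit curve joins $K$
to~$x$, which proves~\eqref{eq:UP}. It follows that
\begin{equation}\label{eq:exit}
\text{a past inextendible causal curve that meets $P$ lies in
$P\setminus\overline U$ at all early times.}
\end{equation}
Indeed, let the curve pass through $q\in P$. Its earlier points lie in $P$. If
one of them lies in $\overline U$, then by~\eqref{eq:UP} the arc from it to $q$
is part of a causal curve from $K$ to $q$. The $h$-length of such arcs is
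bounded.

\smallskip
\emph{Step 2: a compact set to be crossed.} Let $F$ be the closure of
$\partial U\cap P$. Applying~\eqref{eq:exit} to a curve that ends in $U\cap P$
shows that $F\ne\emptyset$. By~\eqref{eq:UP}, each point of $\partial U\cap P$ is
joined to $K$ by a causal curve, and this curve avoids $U$. The $h$-lengths of
these curves are bounded, for otherwise a limit curve would be a ray of $K$.
Hence $F$ is compact.

\smallskip
\emph{Step 3: a curve to the past.} The time dual of Lemma~\ref{lem:curve} gives
a past inextendible causal curve $\lambda\colon(-\infty,0]\to M$ with
$\lambda(0)\in F$ such that, for each $p\in I^+(\lambda)$, the causal curves from
$p$ to $F$ have bounded $h$-length. We show that $\lambda$ meets $P$.

Choose $x_k\in P$ tending to $\lambda(0)$. Joining $x_k$ causally to $\gamma$ and
then following $\gamma$ gives future inextendible causal curves in $\overline P$.
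Let $\mu\sse\overline P$ be a limit curve; it starts at $\lambda(0)$. The
concatenation of $\lambda$ and $\mu$ is inextendible and is not a line, so it
contains points $y\ll y'$. Moving $y$ backwards and $y'$ forwards along it, we
may assume $y\in\lambda$ and $y'\in\mu$. Then $y\in I^-(\overline P)=P$.

\smallskip
\emph{Step 4: the line.} By~\eqref{eq:exit}, $\lambda(-k)$ lies in the open set
$P\setminus\overline U$ for all large $k$. Choose $p_k\gg\lambda(-k)$ in this
set, within $h$-distance $1$ of $\lambda(-k)$. Next choose $t_k\ge k$ with
$\gamma(t_k)\in U\cap I^+(p_k)$, and $q_k\ll\gamma(t_k)$ in $U\cap I^+(p_k)$,
within $h$-distance $1$ of $\gamma(t_k)$. By Lemma~\ref{lem:proper} and its time
dual, both $p_k$ and $q_k$ leave every compact set.

Every causal curve from $p_k$ to $q_k$ lies in $P$ and crosses $\partial U$.
By~\eqref{eq:UP} it therefore contains a point of $F\cap J^+(K)$. For fixed $k$,
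the $h$-length of the part before that point is bounded by the choice of
$\lambda$, and that of the part after it by the choice of $\gamma$. By~(F4) there
is thus a maximising curve $\sigma_k$ from $p_k$ to $q_k$. Parametrise it by
$h$-arclength with $\sigma_k(0)\in F$. Since $F$ is compact, the parameter
intervals exhaust $\R$. By~(F3) and~(F4), a subsequence converges to a line,
which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $M$ is causally geodesically complete. By~(F2), a line would be a
complete causal geodesic, so Theorem~\ref{thm:noline} shows that there are no
lines. By Theorem~\ref{thm:causal}, the compact set $K$ given by (A.4) has a ray.
In cases (ii)--(iv) this contradicts Proposition~\ref{prop:noray}. In case (i)
the ray remains in $K$ by Proposition~\ref{prop:edge}, contradicting
Lemma~\ref{lem:proper}.
\end{proof}

\appendix
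\section{Causality results in $C^{1,1}$}\label{app}

The following facts hold in every $C^{1,1}$-spacetime. They involve no assumption
on curvature or causality.

\begin{itemize}
\item[(F1)] The relation $\ll$ is open, and each of $p\le q\ll r$ and
$p\ll q\le r$ implies $p\ll r$. See~\cite[Lemma~1.22]{CG}
and~\cite[Sec.~3]{KSSV}.

\item[(F2)] A maximising causal curve is a geodesic up to parametrisation. If
$q\notin I^+(p)$, then every causal curve from $p$ to $q$ is a null geodesic up
to parametrisation, and $\tau(p,q)=0$. See~\cite[Secs.~1.3 and~1.4]{MinConv}.

\item[(F3)] Let $c_k$ be causal curves of unit $h$-speed on closed, possibly
unbounded, intervals containing $0$, with $c_k(0)$ bounded. Along a subsequence
the intervals converge, and the $c_k$ converge locally uniformly to a causal
curve on the limit interval, which may reduce to a point. At a finite end of the
interval the endpoints converge. At an infinite end the limit curve is
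inextendible. See~\cite[Thm.~3.1]{MinLim}, \cite[Thm.~1.6]{CG}
and~\cite[Thm.~1.5]{S}.

\item[(F4)] The function $\tau$ is lower
semicontinuous~\cite[Lemma~A.16]{hawkingc11}. On causal curves with a common
compact domain and Lipschitz bound, $L$ is upper semicontinuous under uniform
convergence; see~\cite[Thm.~6.3]{S} and~\cite{MinCone}. Consequently, limits
in~(F3) of maximising curves are maximising. Also, if $p\ll q$ and the causal
curves from $p$ to $q$ have bounded $h$-length, then one of them is maximising.
\end{itemize}

\end{document}
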